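\documentclass[11pt, twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cb{{\mathcal B}}
\def\cd{{\mathcal D}}
\def\ce{{\mathcal E}}
\def\ci{{\mathcal I}}
\def\cl{{\mathcal L}}
\def\cn{{\mathcal N}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\fa{{\mathfrak A}}
\def\fm{{\mathfrak M}}
\def\va{{\vec\alpha}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Optimal atomic and molecular decompositions for generalized
Besov-type and Triebel-Lizorkin-type spaces
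\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B35, 42B25, 42C40.
\endgraf {\it Key words and phrases}. Besov space, Triebel-Lizorkin space,
atom, molecule, Peetre maximal function, quasi-normed lattice.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.}
Liang, Sawano, Ullrich, Yang and Yuan built Besov-type and
Triebel-Lizorkin-type spaces from a quasi-normed function lattice, a weight,
and the Peetre maximal function of order $a$. This paper determines, for each
of these spaces, exactly which atoms and molecules decompose it. Atoms with $K$
derivatives and vanishing moments up to order $L$ do so if and only if
$K>\kappa$ and $L+1+n>\sigma$, where $\kappa$ and $\sigma$ are two growth
indices of the associated sequence space. A similar criterion holds for
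molecules. All endpoints are decided, and no convexity or maximal inequality is
assumed. The criterion gives the exact range of orders that is valid for all
lattices and weights with prescribed parameters, which corrects the range stated
in the original work. Moreover, for constant smoothness $s$ and Morrey index
$0$, every space that really depends on $a$ has the atomic decomposition
precisely when $K>s$ and $L+1>a-s$.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

Atomic and molecular decompositions turn questions about smoothness spaces into
questions about sequences. How useful they are depends on three numbers: the
smoothness $K$, the order $L$ of the vanishing moments, and the decay rate $N$
required of the building blocks. For the classical spaces $B^s_{p,q}(\rn)$ and
$F^s_{p,q}(\rn)$, the standard conditions are due to Frazier and Jawerth
\cite{fj85,fj90}.

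Several theories treat many scales of spaces at once. That of Hedberg and
Netrusov \cite{hn07} starts from a lattice of sequences of functions which
satisfies a vector-valued maximal inequality. Rauhut and Ullrich \cite{ru11}
put the Peetre maximal function into the norm and obtained decompositions of
Banach spaces from coorbit theory. Quasi-Banach coorbit spaces were studied by
Kempka, Sch\"afer and Ullrich \cite{ksu17} and by van Velthoven and
Voigtlaender \cite{vv22}.

The closest earlier work is that of Liang, Sawano, Ullrich, Yang and Yuan
\cite{lsuyy}, which we quote in its arXiv version. They introduced spaces
$A^{w,\tau}_{\cl,q,a}(\rn)$, $A\in\{B,F,\cn,\ce\}$, where $\cl$ is a
quasi-normed lattice with non-degeneracy parameters $N_0,\gamma,\delta$, where
$w$ is a weight with parameters $\alpha_1,\alpha_2,\alpha_3$, and where $a$ is
the order of the Peetre maximal function. Their main theorem
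\cite[Theorem 4.5]{lsuyy} asserts the atomic and molecular decompositions
whenever $a>N_0+\alpha_3$ and
\begin{equation}\label{old}
\begin{gathered}
K+1>\alpha_2+n\tau,\qquad N>L+\alpha_3+\delta+2n,\\
L+1>\alpha_1+(\alpha_3+\delta+n+\gamma-n\tau)_+.
\end{gathered}
\end{equation}

All these results give sufficient conditions. Sharpness is known for almost
diagonal matrices on certain spaces based on $L^p$. Bu, Hyt\"onen, Yang and
Yuan \cite{bhyy} proved it for the classical Besov sequence spaces and, when
$q\ge\min\{1,p\}$, for the Triebel-Lizorkin ones. Bu, Feng, Xue, Yang and Yuan
\cite{bfxyy} proved it for anisotropic Besov sequence spaces with power
weights. We know of no earlier necessary and sufficient condition on atoms or
molecules in the framework of \cite{lsuyy}. The present paper provides the
following.
\begin{itemize}
\item An exact criterion for each individual space (Theorem \ref{main}). The
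atomic decomposition holds if and only if $K>\kappa$ and $L+1+n>\sigma$. The
molecular one holds if and only if, in addition, $N>\sigma$ and one explicit
convolution is bounded on the sequence space. The non-degeneracy of $\cl$, the
spatial regularity of $w$ and the condition $a>N_0+\alpha_3$ are not needed.
\item The exact replacement for \eqref{old} (Theorem \ref{range}). For $\tau=0$
and $\alpha_1\ge0$, it reads
$$K>\alpha_2,\qquad L+1>a+\alpha_1,\qquad N>n+a+\alpha_1 .$$
Thus $N_0,\gamma,\delta,\alpha_3$ are irrelevant, whereas $a$, which is absent
from \eqref{old}, cannot be omitted.
\item A rigidity theorem (Theorem \ref{rigid}). Let $w_j\equiv2^{js}$ and
$\tau=0$. Unless the Peetre maximal function can be removed from the sequence
norm, the atomic decomposition holds exactly when $K>s$ and $L+1>a-s$,
whatever $\cl$ and $q$ are.
\end{itemize}
In particular, \cite[Theorem 4.5]{lsuyy} is not correct as stated. It fails
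for a lattice which serves there as a motivating example; see Subsection
\ref{s6.1}.

The sufficiency part of Theorem \ref{main} follows the almost diagonal method
of \cite{fj90}. Our indices are modelled on those of Boyd \cite{boyd} and on
the shift exponents of \cite{hn07}. The main work is the necessity, for two
reasons. First, an atom cannot saturate the almost diagonal bounds at all
scales simultaneously. Second, a quasi-normed lattice may have no convexity at
all (see Kalton \cite{ka84}), so that one cannot average over random signs
inside the norm. We therefore use the synthesis operator twice. The first use
spreads each coefficient over about $M$ scales and loses only a factor
$M^{1/2}$. The second collects these scales and gains a factor $M$. For the
smoothness condition, the spreading relies on sums with orthogonal increments.
This is a wavelet version of the products $\prod(1+ic_k\cos n_kx)$ of Salem and
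Zygmund \cite{sz47}.

The paper is organized as follows. Section \ref{s2} contains the setting, the
two indices and the almost diagonal estimates. The criterion is stated and
proved in Section \ref{s3}. The optimal range of parameters is obtained in
Section \ref{s4}, and the rigidity theorem in Section \ref{s5}. Examples are
given in Section \ref{s6}.

We end with some conventions. Let $\zz_+:=\{0,1,\ldots\}$ and
$t_+:=\max\{t,0\}$. The symbols $\ls$ and $\sim$ hide positive constants which
depend only on the fixed data. For the dyadic cube
$Q=Q_{jk}:=2^{-j}([0,1)^n+k)$, let $j_Q:=j$, $\ell(Q):=2^{-j}$ and
$x_Q:=2^{-j}k$. Its center is $c_Q$, and $tQ$ is its concentric dilate. Let
$\cd:=\{Q_{jk}:\ j\in\zz_+,\ k\in\zz^n\}$. Sequences are indexed by $\cd$, and
$e_Q$ is the unit sequence at $Q$. For $R=Q_{jk}$ and functions $f,h$, we write
$$h_R(x):=h(2^jx-k)\quad\text{and}\quad
\la f,h\ra_R:=\frac1{|R|}\int_\rn f(x)h_R(x)\,dx.$$
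A condition on the moments up to order $-1$ is void.

\section{Settings and basic inequalities}\label{s2}

\subsection{Assumptions and spaces}

Let $\theta\in(0,1]$. Let $\|\cdot\|_\cl$ be a functional on the measurable
functions on $\rn$, with values in $[0,\infty]$, such that
\begin{itemize}
\item[$(\cl1)$] $\|f\|_\cl=0$ if and only if $f=0$ almost everywhere;
\item[$(\cl2)$] $\|cf\|_\cl=|c|\,\|f\|_\cl$ for all scalars $c$;
\item[$(\cl3)$] $\|f+g\|_\cl^\theta\le\|f\|_\cl^\theta+\|g\|_\cl^\theta$;
\item[$(\cl4)$] $\|f\|_\cl\le\|g\|_\cl$ whenever $|f|\le|g|$;
\item[$(\cl5)$] $\|f\|_\cl\le\sup_m\|f_m\|_\cl$ whenever $0\le f_m\uparrow f$.
\end{itemize}
A function which is infinite on a set of positive measure has norm $\infty$.
Let $\alpha_1,\alpha_2\in\rr$ with $\alpha_1+\alpha_2\ge0$. A \emph{weight} is
a sequence $w=\{w_j\}_{j\in\zz_+}$ of positive measurable functions such that
\begin{itemize}
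\item[(W1)] $2^{-i\alpha_1}w_j\ls w_{j+i}\ls2^{i\alpha_2}w_j$ for all
$i,j\in\zz_+$.
\end{itemize}
Negative values of $\alpha_1$ cover the ``regular case'' of
\cite[Subsection 4.3]{lsuyy}. That paper also requires $a>N_0+\alpha_3$ and
\begin{itemize}
\item[$(\cl6)$] $\|(1+|\cdot|)^{-N_0}\|_\cl<\infty$ and
$\|\chi_{Q_{jk}}\|_\cl\gs2^{-j\gamma}(1+|k|)^{-\delta}$ for $Q_{jk}\in\cd$;
\item[(W2)] $w_j(x)\ls w_j(y)(1+2^j|x-y|)^{\alpha_3}$ for $x,y\in\rn$ and
$j\in\zz_+$.
\end{itemize}
We do \emph{not} assume these three conditions.

Let $q\in(0,\infty]$ and $\tau\in[0,\infty)$. For a sequence
$g=\{g_j\}_{j\in\zz_+}$ of measurable functions, define $\|g\|_Y$ according to
the type $B$, $F$, $\cn$ or $\ce$ as
\begin{align*}
B:&\quad\sup_P|P|^{-\tau}\Big(\sum_{j\ge(j_P)_+}
\|\chi_Pw_jg_j\|_\cl^q\Big)^{1/q},\\
F:&\quad\sup_P|P|^{-\tau}\Big\|\chi_P\Big(\sum_{j\ge(j_P)_+}
|w_jg_j|^q\Big)^{1/q}\Big\|_\cl,\\
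\cn:&\quad\Big(\sum_{j\ge0}\sup_P|P|^{-\tau q}\|\chi_Pw_jg_j\|_\cl^q\Big)^{1/q},\\
\ce:&\quad\sup_P|P|^{-\tau}\Big\|\chi_P\Big(\sum_{j\ge0}
|w_jg_j|^q\Big)^{1/q}\Big\|_\cl .
\end{align*}
Here $P$ runs over the dyadic cubes of all sizes, and $q=\infty$ is interpreted
as usual. We put
$$\tau_A:=\begin{cases}\tau&\text{for the types }B,F,\\
0&\text{for the types }\cn,\ce,\end{cases}
\qquad\beta:=n\Big(\tau_A-\frac1\theta\Big)_+.$$
In all cases, $Y$ is a quasi-normed lattice with the Fatou property $(\cl5)$.
By this and the Aoki-Rolewicz theorem, there is $\widetilde\theta\in(0,1]$ such
that, for any countable family of non-negative sequences,
\begin{equation}\label{aoki}
\Big\|\sum_ig^{(i)}\Big\|_Y^{\widetilde\theta}
\ls\sum_i\|g^{(i)}\|_Y^{\widetilde\theta}.
\end{equation}

Fix $\varphi_0,\varphi\in\cs(\rn)$ as follows. The function
$\widehat{\varphi_0}$ is supported in $\{|\xi|\le2\}$ and has no zero in
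$\{|\xi|\le5/3\}$. The function $\widehat\varphi$ is supported in
$\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$. For
$j\in\nn$, let $\varphi_j:=2^{jn}\varphi(2^j\cdot)$. For $a\in(0,\infty)$, the
\emph{Peetre maximal function} of a function $u$ at level $j$ is
$$\cp_ju(x):=\sup_{y\in\rn}\frac{|u(y)|}{(1+2^j|x-y|)^a}.$$

\begin{definition}[\cite{lsuyy}]
The space $A:=A^{w,\tau}_{\cl,q,a}(\rn)$ consists of those $f\in\cs'(\rn)$ with
$\|f\|_A:=\|\{\cp_j(\varphi_j*f)\}_j\|_Y<\infty$. The sequence space
$X:=a^{w,\tau}_{\cl,q,a}(\rn)$ consists of those
$\lambda=\{\lambda_Q\}_{Q\in\cd}$ with
$$\|\lambda\|_X:=\|\{\cp_j\Lambda_j\}_j\|_Y<\infty,\quad\text{where}\quad
\Lambda_j:=\sum_{j_Q=j}\lambda_Q\chi_Q.$$
\end{definition}

The quantity $1+2^j|x-y|$ changes only by a bounded factor when $y$ moves in a
cube of side $2^{-j}$. Hence
\begin{equation}\label{mu}
\|f\|_A\sim\|\mu(f)\|_X,\quad\text{where}\quad
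\mu(f)_Q:=\sup_{y\in Q}|\varphi_{j_Q}*f(y)|.
\end{equation}
The lattice $X$ inherits the Fatou property and \eqref{aoki}. In particular, to
bound a matrix with non-negative entries on $X$, it suffices to test it on
non-negative finitely supported sequences. If $X=\{0\}$, then $A=\{0\}$. We
exclude this case throughout.

\subsection{Two indices}

For $i\in\zz$, let $(S^ig)_j:=g_{j-i}$, with $g_l:=0$ for $l<0$.

\begin{lemma}\label{shift}
For all $i\in\zz_+$,
$$\|S^ig\|_Y\ls2^{i(\alpha_2+n\tau_A)}\|g\|_Y\quad\text{and}\quad
\|S^{-i}g\|_Y\ls2^{i(\alpha_1-\beta)}\|g\|_Y.$$
\end{lemma}

\begin{proof}
For the types $\cn$ and $\ce$, both estimates follow from (W1). Consider $B$
and $F$. The part of $S^ig$ which enters the term of a cube $P$ comes from
levels $j\ge(j_P-i)_+$ of $g$. Replacing $P$ by its ancestor of side
$2^i\ell(P)$ and using (W1), we obtain the first estimate. If $\beta=0$, the
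second is immediate from (W1).

Let $\beta>0$ and $j\ge(j_P)_+$. The cube $P$ is the union of $2^{n(j+i-j_P)}$
cubes $Q$ with $j_Q=j+i$, and each of them satisfies
$\|\chi_Qw_{j+i}g_{j+i}\|_\cl\le|Q|^\tau\|g\|_Y$. By $(\cl3)$ and (W1),
$$|P|^{-\tau}\|\chi_Pw_jg_{j+i}\|_\cl
\ls2^{i(\alpha_1-\beta)}2^{-(j-j_P)\beta}\|g\|_Y.$$
For the type $B$, sum over $j$. For the type $F$, first use
$(\sum_{j\ge j_P}|h_j|^q)^{1/q}\ls\sum_{j\ge j_P}2^{(j-j_P)\beta/2}|h_j|$, and
then $(\cl3)$ and $(\cl5)$.
\end{proof}

We use three positive operators on sequences. The entry $(U\lambda)_Q$ is the
value of $\lambda$ at the parent of $Q$, and is $0$ if $j_Q=0$. The entry
$(D\lambda)_Q$ is the sum of the values of $\lambda$ at the children of $Q$.
Finally,
$$(T_N\lambda)_{Q_{jk}}:=\sum_{m\in\zz^n}(1+|k-m|)^{-N}\lambda_{Q_{jm}}.$$
From now on, operator norms are taken on $X$.

\begin{lemma}\label{upper}
For all $i\in\zz_+$,
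$$\|U^i\|\ls2^{i(\alpha_2+n\tau_A)}\quad\text{and}\quad
\|D^i\|\ls2^{i(n+a+\alpha_1-\beta)}.$$
If $N>n+a$, then $T_N$ is bounded on $X$.
\end{lemma}

\begin{proof}
The step function of $U^i\lambda$ at level $j+i$ is $\Lambda_j$, and
$\cp_{j+i}\Lambda_j\le\cp_j\Lambda_j$. Next, if $Q\subset R$, $j_R=j$,
$j_Q=j+i$ and $y\in R$, then
$$|\lambda_Q|\ls2^{ia}(1+2^j|x-y|)^a\,\cp_{j+i}\Lambda_{j+i}(x).$$
Hence the Peetre maximal function of $D^i\lambda$ at level $j$ is
$\ls2^{i(n+a)}\cp_{j+i}\Lambda_{j+i}$. Both norm estimates now follow from
Lemma \ref{shift}. The last assertion follows from
$$|\lambda_{Q_{jm}}|\ls(1+|k-m|)^a(1+|2^jx-k|)^a\,\cp_j\Lambda_j(x)$$
by summing over $m$.
\end{proof}

Since $X\ne\{0\}$, it contains some $e_Q$. Translating $Q$, and applying $U$
and $D$, we see that $X$ contains all finitely supported sequences.

\begin{definition}
The \emph{smoothness index} and the \emph{cancellation index} of $X$ are
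$$\kappa:=\lim_{i\to\infty}\frac{\log_2\|U^i\|}{i}\quad\text{and}\quad
\sigma:=\lim_{i\to\infty}\frac{\log_2\|D^i\|}{i}.$$
\end{definition}

By submultiplicativity, each limit exists and equals the infimum over
$i\in\nn$. Both are finite, because $D^iU^i=2^{in}I$. For $M\in\nn$, let
$\cd^M:=\{Q\in\cd:\ j_Q\in M\zz_+\}$.

\begin{lemma}\label{residue}
Let $W=cU$ or $W=cD$, where $c>0$. Suppose that, for some $M\in\nn$,
$\|W^M\lambda\|_X\le\frac12\|\lambda\|_X$ for every non-negative sequence
$\lambda$ with finite support in $\cd^M$. Then
$\lim_{i\to\infty}\|W^i\|^{1/i}<1$.
\end{lemma}

\begin{proof}
By positivity and the Fatou property, the inequality extends to all
$\lambda\in X$ supported in $\cd^M$. This class is invariant under $W^M$. Split
an arbitrary $\lambda\in X$ into $M$ pieces according to $j_Q$ modulo $M$. Each
piece is mapped into this class by some $W^l$ with $0\le l<M$. Since $W$ is
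bounded, $\|W^i\|\le C(M)2^{-i/M}$.
\end{proof}

\subsection{Almost diagonal estimates}

Let $d(Q,R):=1+|x_Q-x_R|/\max\{\ell(Q),\ell(R)\}$ and
$$G^{u,v,N}_{RQ}:=d(Q,R)^{-N}\times
\begin{cases}2^{-(j_R-j_Q)u},&j_R\ge j_Q,\\ 2^{-(j_Q-j_R)v},&j_R<j_Q.\end{cases}$$

\begin{lemma}\label{ad}
If $u>\kappa$, $v>\sigma$ and $T_N$ is bounded on $X$, then $G^{u,v,N}$ is
bounded on $X$.
\end{lemma}

\begin{proof}
Replacing the smaller of $Q,R$ by its ancestor of the size of the larger
changes $d(Q,R)$ by a bounded factor. Thus, for $\lambda\ge0$,
$$G^{u,v,N}\lambda\ls\sum_{i\ge0}2^{-iu}U^iT_N\lambda
+\sum_{i\ge1}2^{-iv}T_ND^i\lambda.$$
The norms of the terms decay geometrically, and \eqref{aoki} applies.
\end{proof}

The next estimate is standard; compare \cite[Appendix B]{fj90}. We prove it
since the exact exponents matter here.

\begin{lemma}\label{pair}
Let $K\in\zz_+$, $L\in\zz_+\cup\{-1\}$, $N>n+L_+$ and $Q,R\in\cd$. Suppose that
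$\fm\in C^K(\rn)$ satisfies
\begin{equation}\label{decay}
|\partial^\va\fm(x)|\le\ell(Q)^{-|\va|}
\Big(1+\frac{|x-c_Q|}{\ell(Q)}\Big)^{-N}\quad(|\va|\le K),
\end{equation}
and that $h\in C^{L+1}(\rn)$ satisfies
$|\partial^\va h(x)|\le(1+|x|)^{-N-K-n-1}$ for $|\va|\le L+1$.

{\rm(i)} Let $i:=j_R-j_Q\ge0$. If $i=0$, or if the moments of $h$ vanish up to
order $K-1$, then $|\la\fm,h\ra_R|\ls2^{-iK}d(Q,R)^{-N}$.

{\rm(ii)} Let $i:=j_Q-j_R\ge1$. If the moments of $\fm$ vanish up to order $L$,
then $|\la\fm,h\ra_R|\ls i\,2^{-i\min\{N,L+1+n\}}d(Q,R)^{-N}$.
\end{lemma}

\begin{proof}
Let $t:=2^{-i}$. By scaling, we may take the larger cube to be $Q_{00}$. Let
$z$ be the corner of the other cube, so that $d(Q,R)=1+|z|$.

In (i), $\la\fm,h\ra_R=\int\fm(z+ty)h(y)\,dy$. If $i\ge1$, subtract from $\fm$
its Taylor polynomial of degree $K-1$ at $z$. If $i=0$, subtract nothing. In
both cases, what remains is $\ls t^K(1+|z|)^{-N}(1+|y|)^{N+K}$, and (i)
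follows.

In (ii), $\la\fm,h\ra_R=\int\fm\,(h-p)$, where $p$ is the Taylor polynomial of
$h$ of degree $L$ at $z$. The region $|y-z|\le1$ contributes
$$\ls(1+|z|)^{-N}\int_{|y|\le1}|y|^{L+1}(1+|y|/t)^{-N}dy
\ls i\,t^{\min\{N,L+1+n\}}(1+|z|)^{-N}.$$
For $|y-z|>1$, we have $|\fm(y)|\ls t^N|y-z|^{-N}$ and
$|p(y)|\ls(1+|z|)^{-N}|y-z|^L$. By $N>L+n$ and the decay of $h$, this region
contributes $\ls t^N(1+|z|)^{-N}$.
\end{proof}

Choose $\vartheta\in C_{\rm c}^\infty(\{|\xi|<5/3\})$ which equals $1$ on
$\{|\xi|\le6/5\}$. Let $\vartheta_0:=\vartheta$ and
$\vartheta_j:=\vartheta(2^{-j}\cdot)-\vartheta(2^{1-j}\cdot)$ for $j\in\nn$.
Then $\sum_j\vartheta_j=1$, and $\widehat{\varphi_j}$ has no zero on the
support of $\vartheta_j$.

\begin{lemma}\label{test}
Let $r>\max\{\kappa,\sigma,n+a\}$ be an integer. Let $h\in C^{r+1}_{\rm c}(\rn)$
have vanishing moments up to order $r$. Then, for all $f\in A\cap L^2(\rn)$,
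$$\|\{\la f,h\ra_R\}_{R\in\cd}\|_X\ls\|f\|_A.$$
\end{lemma}

\begin{proof}
Define $\eta_j$ by $\widehat{\eta_j}:=\vartheta_j/\widehat{\varphi_j}$. Then
$f=\sum_j\eta_j*\varphi_j*f$ in $L^2(\rn)$, and hence
$$|\la f,h\ra_R|\le\sum_{Q\in\cd}\mu(f)_Q\sup_{y\in Q}
\big|\big\la|Q|\,\eta_{j_Q}(\cdot-y),h\big\ra_R\big|.$$
For $y\in Q$, a fixed multiple of $|Q|\,\eta_{j_Q}(\cdot-y)$ satisfies
\eqref{decay} with $(K,N)=(r,r+n+1)$. All its moments vanish if $j_Q\ge1$. By
Lemma \ref{pair} with $L=r$, the supremum is $\ls G^{r,r,r}_{RQ}$. This matrix
is bounded by Lemmas \ref{upper} and \ref{ad}, and \eqref{mu} completes the
proof.
\end{proof}

\section{Atomic and molecular decompositions}\label{s3}

\subsection{The criterion}

In the remainder of the paper, $K\in\zz_+$, $L\in\zz_+\cup\{-1\}$ and
$N>n+L_+$.

\begin{definition}
Let $Q\in\cd$. A \emph{$(K,L)$-atom} for $Q$ is a function $\fa\in C^K(\rn)$
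which vanishes outside $3Q$ and satisfies
$|\partial^\va\fa|\le\ell(Q)^{-|\va|}$ for $|\va|\le K$. A
\emph{$(K,L,N)$-molecule} for $Q$ is a function $\fm\in C^K(\rn)$ which
satisfies \eqref{decay}. If $\ell(Q)<1$, both are required to have vanishing
moments up to order $L$.
\end{definition}

A fixed multiple of an atom is a molecule. The factor $\ell(Q)^{-|\va|}$ in
\eqref{decay}, which is needed for this, is missing from
\cite[Definition 4.2]{lsuyy}; we use the customary normalization.

\begin{definition}[\cite{lsuyy}]
The pair $(A,X)$ \emph{admits the $(K,L)$-atomic decomposition} if the
following hold.

(Analysis) Each $f\in A$ can be written as $f=\sum_{Q\in\cd}\lambda_Q\fa_Q$ in
$\cs'(\rn)$, with $(K,L)$-atoms $\fa_Q$ and $\|\lambda\|_X\ls\|f\|_A$.

(Synthesis) For each family $\{\fa_Q\}_{Q\in\cd}$ of $(K,L)$-atoms there is a
constant $C$ such that, for all $\lambda\in X$, the series
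$\sum_Q\lambda_Q\fa_Q$ converges in $\cs'(\rn)$ and
$\|\sum_Q\lambda_Q\fa_Q\|_A\le C\|\lambda\|_X$.

The \emph{$(K,L,N)$-molecular decomposition} is defined in the same way.
\end{definition}

\begin{theorem}\label{main}
Assume $(\cl1)$ through $(\cl5)$ and {\rm(W1)}. Let $q\in(0,\infty]$,
$\tau\in[0,\infty)$ and $a\in(0,\infty)$, and let $A$ be of any of the four
types.

{\rm(i)} The pair $(A,X)$ admits the $(K,L)$-atomic decomposition if and only
if
\begin{equation}\label{crit}
K>\kappa\quad\text{and}\quad L+1+n>\sigma.
\end{equation}

{\rm(ii)} It admits the $(K,L,N)$-molecular decomposition if and only if
\eqref{crit} holds, $N>\sigma$, and $T_N$ is bounded on $X$.

When these conditions hold, the series converge unconditionally in $\cs'(\rn)$,
and the synthesis constant is the same for all families.
\end{theorem}

\begin{remark}
The proof uses only that $Y$ is a quasi-normed lattice with the Fatou property
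on which $S$ and $S^{-1}$ are bounded. The theorem therefore holds for every
such $Y$. The condition on $T_N$ cannot be expressed by a strict inequality for
$N$; see Subsection \ref{s6.3}.
\end{remark}

For the proof, we fix an integer $r>\max\{\kappa,\sigma,n+a,K,L+1\}$.

\subsection{Proof of Theorem \ref{main}: sufficiency}

\emph{Synthesis.} Assume the conditions in (ii). Choose
$v\in(\sigma,\min\{N,L+1+n\})$. By Lemma \ref{ad}, $G:=G^{K,v,N}$ is bounded on
$X$. Let $\lambda\in X$, and let $\{\fm_Q\}$ be a family of molecules. For
$\phi\in\cs(\rn)$, Lemma \ref{pair} with $R=Q_{00}$ gives
$$\sum_Q|\lambda_Q|\Big|\int_\rn\fm_Q\phi\Big|
\le C(\phi)\,(G|\lambda|)_{Q_{00}}<\infty,$$
where $C(\phi)$ is a continuous seminorm. Thus $f:=\sum_Q\lambda_Q\fm_Q$
converges unconditionally in $\cs'(\rn)$.

For $y\in R=Q_{jk}$, we have $\varphi_j*\fm_Q(y)=\la\fm_Q,h\ra_R$ with
$h:=\varphi(2^jy-k-\cdot)$, where $\varphi_0$ replaces $\varphi$ if $j=0$.
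These functions $h$ form a bounded subset of $\cs(\rn)$, and all their moments
vanish if $j\ge1$. Lemma \ref{pair} gives $\mu(f)\ls G|\lambda|$, and
\eqref{mu} gives $\|f\|_A\ls\|\lambda\|_X$.

If only \eqref{crit} is assumed, regard atoms as multiples of molecules with
$N>\max\{n+a,L+1+n\}$. Then $N>\sigma$, and $T_N$ is bounded by Lemma
\ref{upper}. So synthesis holds for atoms.

\emph{Analysis.} This part needs no condition on $K$, $L$ or $N$. Let
$\zeta_0\in C_{\rm c}^\infty(\{|x|<1/2\})$ be even, non-negative and non-zero.
Then $\widehat{\zeta_0}>0$ on $\{|\xi|\le2\}$. For $j\in\nn$, let
$\zeta_j:=2^{jn}(\Delta^r\zeta_0)(2^j\cdot)$. Define $\widetilde\eta_j$ to be
the function with Fourier transform
$\vartheta_j/(\widehat{\zeta_j}\widehat{\varphi_j})$.

Given $f\in A$, let $g_j:=\widetilde\eta_j*\varphi_j*f$. Then
$f=\sum_j\zeta_j*g_j$ in $\cs'(\rn)$. For $j_Q=j$, put
$$\lambda_Q:=C_1\sup_Q|g_j|\quad\text{and}\quad
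\fa_Q:=\frac1{\lambda_Q}\int_Q\zeta_j(\cdot-y)g_j(y)\,dy,$$
with $\fa_Q:=0$ if $\lambda_Q=0$. If $C_1$ is large, the $\fa_Q$ are
$(r,r)$-atoms, and hence $(K,L)$-atoms. After enlarging $C_1$, they are also
$(K,L,N)$-molecules. For $j\ge1$, the $\widetilde\eta_j$ are the dilates of one
Schwartz function. Hence $\lambda\ls T_r\mu(f)$ and
$\|\lambda\|_X\ls\|f\|_A$. By synthesis for $(r,r)$-atoms,
$\sum_Q\lambda_Q\fa_Q$ converges unconditionally. Summing it level by level
gives $f$. \qed

\subsection{Proof of Theorem \ref{main}: necessity of the smoothness condition}

In this subsection and the next, we assume synthesis for $(K,L)$-atoms.

\begin{lemma}\label{uniform}
There is a constant $C$ such that
$\|\sum_Q\lambda_Q\fa_Q\|_A\le C\|\lambda\|_X$ for all families of
$(K,L)$-atoms and all finitely supported $\lambda$.
\end{lemma}

\begin{proof}
The scalar multiples of families of atoms form a Banach space $Z$ under the
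norm $\sup_{Q,\,|\va|\le K}\ell(Q)^{|\va|}\|\partial^\va\fa_Q\|_{L^\infty}$.
Let $Z_m$ be the set of its elements which satisfy the inequality with $C=m$
for all finitely supported $\lambda$. For such a $\lambda$, convergence in $Z$
implies uniform convergence of the sums, and hence of their Peetre maximal
functions. So $Z_m$ is closed by the Fatou property. Since $Z=\bigcup_mZ_m$,
Baire's theorem shows that some $Z_m$ contains a ball. Taking differences of
elements of this ball proves the lemma.
\end{proof}

By Daubechies' construction \cite{dau} and a tensor product, there is a
real-valued $\psi\in C_{\rm c}^{r+1}(\rn)$ which has vanishing moments up to
order $r$ and satisfies $\la\psi_Q,\psi\ra_R=\delta_{QR}$ for all
$Q,R\in\cd$. Lemma \ref{test} gives
\begin{equation}\label{coef}
\|\{b_R\}_R\|_X\ls\|f\|_A\quad\text{whenever}\quad
f=\sum_{R\in\cd}b_R\psi_R\in A\cap L^2(\rn).
\end{equation}
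Fix $i_0\in\nn$ such that $\psi$ is supported in $(-2^{i_0},2^{i_0})^n$. If
$R\subset Q$ and $j_R\ge j_Q+i_0$, then $\psi_R$ vanishes outside $3Q$.

The following lemma provides atoms which are active on every subcube of many
generations. Let $m$ be one more than the number of multi-indices of length
$K$.

\begin{lemma}\label{pyth}
Let $Q\in\cd$, and let $I\subset\zz_+$ be a finite interval. There are unit
vectors $\omega_R\in\rr^m$ such that
$$H^Q:=\sum_{R\subset Q,\ j_R-j_Q\in I}2^{-(j_R-j_Q)K}\,\omega_R\,\psi_R$$
satisfies $|\partial^\va H^Q|\ls(\#I)^{1/2}\ell(Q)^{-|\va|}$ for $|\va|\le K$.
The implicit constant is independent of $Q$ and $I$.
\end{lemma}

\begin{proof}
We may take $Q=Q_{00}$. Let $h_i$ be the part of the sum with $j_R=i$, and let
$H_i:=\sum_{l\le i}h_l$. The supports at each level have bounded overlap.
Hence, for any choice of unit vectors,
$$|\partial^\va h_i|\ls2^{i(|\va|-K)}\quad(|\va|\le K+1).$$
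This settles the case $|\va|<K$. It also gives
$|\nabla\partial^\va H_{i-1}|\ls2^i$ for $|\va|=K$.

We choose the vectors by induction on $i$. If $j_R=i$, let $\omega_R$ be
orthogonal to the $m-1$ vectors $\partial^\va H_{i-1}(x_R)$, $|\va|=K$. On the
support of $\psi_R$, we have $|x-x_R|\ls2^{-i}$, and therefore
$|\omega_R\cdot\partial^\va H_{i-1}(x)|\ls1$. It follows that
$|\partial^\va h_i\cdot\partial^\va H_{i-1}|\ls1$ on $\rn$. Consequently,
$$|\partial^\va H_i|^2\le|\partial^\va H_{i-1}|^2+C\quad(|\va|=K).$$
Summing over $i\in I$ completes the proof of Lemma \ref{pyth}.
\end{proof}

\begin{proof}[Proof that $K>\kappa$]
Let $V:=2^{-K}U$, $M\ge4i_0$ and $I:=\{i_0,\ldots,M-i_0\}$. Then
$M/2\le\#I\le M$. Let $\lambda\ge0$ have finite support in $\cd^M$, and put
$\nu:=\sum_{i\in I}V^i\lambda$. All constants below are independent of $M$ and
$\lambda$.

For $Q\in\cd^M$, each component of $cM^{-1/2}H^Q$ is a $(K,L)$-atom for $Q$,
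if $c$ is small. A given cube $R$ occurs in at most one of these $H^Q$. Hence
$$\sum_Q\lambda_QH^Q=\sum_R\nu_R\,\omega_R\,\psi_R.$$
Apply Lemma \ref{uniform} and \eqref{coef} to each of the $m$ components. Since
the moduli of the components of $\omega_R$ add up to at least $1$, we obtain
\begin{equation}\label{spread}
\|\nu\|_X\ls M^{1/2}\|\lambda\|_X.
\end{equation}

Next let $j_R\equiv i\pmod M$ with $i\in I$. Since $M-i\ge i_0$, the function
$$\fa_R:=c\,2^{-(M-i)K}\sum_{R'\subset R,\ j_{R'}=j_R+M-i}\psi_{R'}$$
is a $(K,L)$-atom for $R$, if $c$ is small. Moreover,
$$\sum_R\nu_R\fa_R=c\,(\#I)\sum_{R'}(V^M\lambda)_{R'}\psi_{R'}.$$
By \eqref{coef}, Lemma \ref{uniform} and \eqref{spread},
$$\|V^M\lambda\|_X\ls M^{-1}\|\nu\|_X\ls M^{-1/2}\|\lambda\|_X.$$
For large $M$, Lemma \ref{residue} applies and gives $2^{\kappa-K}<1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessity of the moment condition}

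Let $v:=L+1+n$. We first extract a triangular matrix from the synthesis
operator.

\begin{lemma}\label{theta}
There is a real matrix $\{\Theta_{RQ}\}_{R,Q\in\cd}$ with the following
properties:

{\rm(i)} $\Theta_{RQ}=0$ unless $j_Q>j_R$ and $Q\subset3R$;

{\rm(ii)} $\Theta_{RQ}=2^{-(j_Q-j_R)v}$ if $Q\subsetneq R$;

{\rm(iii)} $\|\Theta\lambda\|_X\ls\|\lambda\|_X$ for all finitely supported
$\lambda$.
\end{lemma}

\begin{proof}
Choose a real $b_0\in C_{\rm c}^\infty((0,1)^n)$ with integral $1$, and let
$b:=(-\partial_1)^{L+1}b_0$. A fixed multiple of $b_Q$ is a $(K,L)$-atom for
$Q$.

Choose a real $\phi\in C_{\rm c}^\infty((-1,2)^n)$ which has vanishing moments
up to order $r$ and satisfies $\partial_1^{L+1}\phi=1$ on $[0,1]^n$. To obtain
it, cut off $x_1^{L+1}/(L+1)!$ and correct the moments by a function supported
in $(-1,-1/2)^n$.

Let $\Theta_{RQ}:=\la b_Q,\phi\ra_R$ if $j_Q>j_R$, and $\Theta_{RQ}:=0$
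otherwise. Then (i) is clear. If $i:=j_Q-j_R\ge1$ and $z:=2^{j_R}(x_Q-x_R)$,
integration by parts gives
$$\Theta_{RQ}=2^{-iv}\int_\rn b_0(y)(\partial_1^{L+1}\phi)(z+2^{-i}y)\,dy,$$
which proves (ii).

By synthesis and Lemma \ref{test}, the full matrix $\{\la b_Q,\phi\ra_R\}$
satisfies the estimate in (iii). Since $b$ is smooth, Lemma \ref{pair}(i) shows
that its part with $j_R\ge j_Q$ is $\ls G^{r,r,r}_{RQ}$. This part is therefore
bounded, and (iii) follows by subtraction.
\end{proof}

\begin{proof}[Proof that $L+1+n>\sigma$]
Let $W:=2^{-v}D$ and $M\ge2$. Let $\lambda\ge0$ have finite support in $\cd^M$.
We claim that
\begin{equation}\label{goal}
\|W^M\lambda\|_X\ls(M-1)^{-1/2}\|\lambda\|_X,
\end{equation}
with a constant independent of $M$ and $\lambda$. By Lemma \ref{residue}, this
implies $\sigma<v$.

For $P\in\cd^M$, let
\begin{align*}
\cb(P)&:=\{Q\subset P:\ j_Q=j_P+M\},\\
\ci(P)&:=\{R\subset P:\ j_P<j_R<j_P+M\}.
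\end{align*}
Then $(W^M\lambda)_P=2^{-Mv}\sum_{Q\in\cb(P)}\lambda_Q$. Divide the cubes
$Q_{jk}\in\cd^M$ into $2^n$ classes according to $k$ modulo $2\zz^n$. The
entries of $\lambda$ at level $0$ do not affect $W^M\lambda$. So, after
splitting $\lambda$, we may assume that it is supported in
$\bigcup_{P\in\mathcal C}\cb(P)$ for one class $\mathcal C$. Notice that
\begin{equation}\label{sep}
P'\cap3P=\emptyset\quad\text{for distinct }P,P'\in\mathcal C
\text{ of the same size}.
\end{equation}
For $R\in\ci(P)$, write $t_R:=\Theta_{PR}=2^{-(j_R-j_P)v}$.

\emph{Step 1: spreading.} Fix $P\in\mathcal C$. Each $Q\in\cb(P)$ lies in
exactly $M-1$ cubes $R\in\ci(P)$, and $t_R\Theta_{RQ}=2^{-Mv}$ for each of
them. For signs $\varsigma_R\in\{-1,1\}$, put
$$y_Q:=\sum_{R\in\ci(P)}\varsigma_Rt_R\Theta_{RQ}\quad(Q\in\cb(P)).$$
By the scalar Khintchine inequality, the mean of $|y_Q|$ over all choices of
signs is at least $c\sqrt{M-1}\,2^{-Mv}$, with an absolute constant $c>0$.
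Hence we can fix the signs so that
\begin{equation}\label{khin}
\sum_{Q\in\cb(P)}\lambda_Q|y_Q|\ge c\sqrt{M-1}\,(W^M\lambda)_P.
\end{equation}

Let $\varepsilon=\{\varepsilon_Q\}$ be another sequence of signs. By Lemma
\ref{theta}(i) and \eqref{sep},
$$\sum_{R\in\ci(P)}\varsigma_Rt_R\,(\Theta(\varepsilon\lambda))_R
=\sum_{Q\in\cb(P)}\varepsilon_Q\lambda_Qy_Q+z_P,$$
where the real number $z_P$ depends only on those $\varepsilon_Q$ with
$j_Q>j_P+M$. We choose $\varepsilon$ level by level, beginning with the
smallest cubes in the support of $\lambda$. When $\cb(P)$ is reached, $z_P$ is
already determined. We then choose $\varepsilon_Q$, $Q\in\cb(P)$, so that all
the numbers $\varepsilon_Qy_Q$ and $z_P$ are non-negative, or all are
non-positive.

Let $\nu$ be the restriction of $|\Theta(\varepsilon\lambda)|$ to
$\bigcup_{P\in\mathcal C}\ci(P)$. This sequence is finitely supported. By Lemma
\ref{theta}(iii) and \eqref{khin}, $\|\nu\|_X\ls\|\lambda\|_X$ and
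\begin{equation}\label{step1}
\sum_{R\in\ci(P)}t_R\nu_R\ge c\sqrt{M-1}\,(W^M\lambda)_P
\quad(P\in\mathcal C).
\end{equation}

\emph{Step 2: collecting.} For signs $\varepsilon'_P$, $P\in\mathcal C$, let
$\nu'_R:=\varepsilon'_P\nu_R$ if $R\in\ci(P)$, and let $\nu'$ vanish elsewhere.
Again by Lemma \ref{theta}(i) and \eqref{sep},
$$(\Theta\nu')_P=\varepsilon'_P\sum_{R\in\ci(P)}t_R\nu_R+z'_P,$$
where $z'_P$ depends only on those $\varepsilon'_{P'}$ with $j_{P'}>j_P$.
Beginning again with the smallest cubes, choose $\varepsilon'_P$ so that
$\varepsilon'_Pz'_P\ge0$. Since $W^M\lambda$ is supported in $\mathcal C$,
\eqref{step1} gives
$$c\sqrt{M-1}\,W^M\lambda\le|\Theta\nu'|.$$
Finally, $\|\Theta\nu'\|_X\ls\|\nu\|_X\ls\|\lambda\|_X$. This proves
\eqref{goal}, and hence Theorem \ref{main}(i).
\end{proof}

\subsection{Proof of Theorem \ref{main}: necessity of the decay conditions}

Assume synthesis for $(K,L,N)$-molecules. Then it holds for $(K,L)$-atoms, so
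that \eqref{crit} is satisfied. For small $c>0$, consider
$$\fm_{Q_{jk}}:=c\sum_{l\in\zz^n}(1+|k-l|)^{-N}\psi_{Q_{jl}}
\quad\text{and}\quad
\fm'_Q:=c\sum_{R\in\cd,\ R\supset Q}2^{-(j_Q-j_R)N}\psi_R.$$
The first sum satisfies \eqref{decay} because the supports have bounded
overlap. The second satisfies it because only the cubes with
$2^{j_Q-j_R}\gs1+|x-c_Q|/\ell(Q)$ contribute at $x$. The moments of both vanish
up to order $L$; for the first, termwise integration is justified by $N>L+n$.
Thus both are families of molecules.

Let $\lambda\ge0$ be finitely supported. The coefficients of
$\sum_Q\lambda_Q\fm_Q$ and $\sum_Q\lambda_Q\fm'_Q$ with respect to
$\{\psi_R\}$ are, respectively, $cT_N\lambda$ and $c\Sigma\lambda$, where
$\Sigma:=\sum_{i\ge0}2^{-iN}D^i$. By \eqref{coef} and the Fatou property, $T_N$
and $\Sigma$ are bounded on $X$. Entrywise,
$\Sigma^2\ge(i+1)2^{-iN}D^i$ for every $i$. Hence
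$$2^{i(\sigma-N)}\le2^{-iN}\|D^i\|\le\frac{\|\Sigma\|^2}{i+1}\quad(i\in\nn),$$
and so $N>\sigma$. This finishes the proof of Theorem \ref{main}. \qed

\section{The optimal range of parameters}\label{s4}

We now find the conditions which take the place of \eqref{old}. Recall that
$\beta=n(\tau_A-1/\theta)_+$, and consider
\begin{gather}
K>\alpha_2+n\tau_A,\qquad L+1>a+\alpha_1-\beta,\label{new1}\\
N>n+a+(\alpha_1-\beta)_+.\label{new2}
\end{gather}

\begin{theorem}\label{range}
Fix the type of $A$ and the parameters $q,\tau,a,\theta,\alpha_1,\alpha_2$.

{\rm(i)} Let $\cl$ satisfy $(\cl1)$ through $(\cl5)$, and let $w$ satisfy
{\rm(W1)}. If \eqref{new1} holds, then $(A,X)$ admits the $(K,L)$-atomic
decomposition. If \eqref{new2} holds as well, then it admits the
$(K,L,N)$-molecular decomposition.

{\rm(ii)} Let $N_0\in(0,a)$ and $\gamma,\delta\in[0,\infty)$. For the types
$\cn$ and $\ce$, assume that $\tau\le1/\theta$ and $\gamma\ge n\tau$. Then
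there is a lattice $\cl$, satisfying $(\cl1)$ through $(\cl6)$ with these
constants, which has the following properties. If the atomic decomposition
holds for both weights $w_j\equiv2^{j\alpha_2}$ and
$w_j\equiv2^{-j\alpha_1}$, then \eqref{new1} holds. If the molecular
decomposition holds for both, then \eqref{new1} and \eqref{new2} hold.
\end{theorem}

\begin{remark}
The two weights in (ii) satisfy (W1), and (W2) for every $\alpha_3\ge0$. So the
range is optimal even under all the hypotheses of \cite{lsuyy}.

The restriction for $\cn$ and $\ce$ only excludes trivial spaces. Indeed, for
these types, $e_{Q_{00}}\in X$ implies $\|\chi_Pw_0\|_\cl\ls|P|^\tau$ for all
dyadic $P\subset Q_{00}$. By $(\cl1)$ and $(\cl3)$, this forces
$\tau\le1/\theta$. By (W2) and $(\cl6)$, it forces $\gamma\ge n\tau$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{range}]
Part (i) follows from Lemma \ref{upper} and Theorem \ref{main}.

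To prove (ii), let $p:=\infty$ for the types $B,F$, and
$p:=1/\tau\in(0,\infty]$ for the types $\cn,\ce$. Then $\tau-1/p=\tau_A$,
$p\ge\theta$ and $n/p\le\gamma$. Let $\mathbf e:=(1,0,\ldots,0)$, let
$P_m:=Q_{00}+2^m\mathbf e$ for $m\in\nn$, and define
$$\|f\|_\cl:=\max\Big\{\sup_{k\in\zz^n}\|f\|_{L^p(Q_{0k})},\
\sup_{m\in\nn}2^{mN_0}\|f\|_{L^\theta(P_m)}\Big\}.$$
Conditions $(\cl1)$ through $(\cl5)$ hold since $p\ge\theta$. Condition
$(\cl6)$ holds since $|x|\ge2^m$ on $P_m$ and
$\|\chi_Q\|_\cl\ge|Q|^{1/p}$ for $Q\in\cd$. By Theorem \ref{main}, it suffices
to show that, for $w_j\equiv2^{js}$ with any $s\in\rr$,
\begin{equation}\label{lower}
\kappa\ge s+n\tau_A,\qquad\sigma\ge n+a-s-\beta,
\end{equation}
and that $T_N$ is unbounded when $N\le n+a$.

Let $\lambda$ be supported on cubes of a single level $j$ which lie within
distance $\rho$ of $P_m$, and let $|\lambda_Q|\le(1+\rho)^a$. Put
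$g:=\cp_j\Lambda_j$. For the types $B$ and $F$, only cubes $P$ with $j_P\le j$
enter $\|\lambda\|_X$. Hence, for all four types, the relevant cubes satisfy
\begin{align*}
|P|^{-\tau}\|\chi_Pg\|_{L^p(Q_{0k})}&\le2^{jn\tau_A}\|g\|_{L^\infty},\\
|P|^{-\tau}\|\chi_Pg\|_{L^\theta(P_l)}&\le2^{j\beta}\|g\|_{L^\infty(P_l)}.
\end{align*}
For $l\ne m$, we have $1+{\rm dist}(P_l,P_m)\ge2^{l-1}$, and so
$g\le C(\rho)2^{-la}$ on $P_l$. Since $a>N_0$, we conclude that
\begin{equation}\label{plant}
\|\lambda\|_X\le2^{j(s+\beta)}2^{mN_0}\|g\|_{L^\infty(P_m)}+C(j,\rho),
\end{equation}
with $C(j,\rho)$ independent of $m$. In particular, $X\ne\{0\}$. In the other
direction, every sequence satisfies
\begin{equation}\label{plant2}
\|\lambda\|_X\ge2^{mN_0}\inf_{P_m}\cp_0\Lambda_0.
\end{equation}

Taking $P=Q_{i0}$ in the definition of the norm gives
$\|U^ie_{Q_{00}}\|_X\ge2^{i(s+n\tau_A)}$. This proves the first inequality in
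\eqref{lower}.

Next let $Q:=P_m+2\mathbf e$ and $\lambda:=U^ie_Q$. Since
${\rm dist}(Q,P_m)=1$, we have $g\le2^{-ia}$ on $P_m$. Also,
$D^i\lambda=2^{in}e_Q$. By \eqref{plant} and \eqref{plant2},
$$2^{in}2^{mN_0}\ls\|D^i\|\big[2^{i(s+\beta-a)}2^{mN_0}+C(i)\big].$$
Letting $m\to\infty$ proves the second inequality in \eqref{lower}.

Finally, let $\lambda$ have the value $(1+|k|)^a$ at $P_m+k$ for $k\in\zz^n$
with $|k|\le\rho$, and let it vanish elsewhere. Then $g\ls1$ on $P_m$,
uniformly in $\rho$, and
$(T_N\lambda)_{P_m}=\sum_{|k|\le\rho}(1+|k|)^{a-N}$. Letting $m\to\infty$ as
before, we obtain
$$\|T_N\|\gs\sum_{|k|\le\rho}(1+|k|)^{a-N}.$$
For $N\le n+a$, this tends to infinity with $\rho$, which completes the proof
of Theorem \ref{range}.
\end{proof}

\section{The role of the Peetre parameter}\label{s5}

The lattice in Theorem \ref{range}(ii) was built for that purpose. We now show
that the growth of $\sigma$ with $a$ is in fact unavoidable whenever the Peetre
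maximal function has any effect on the space.

\begin{definition}
The Peetre maximal function is \emph{removable} from $X$ if
$\|\lambda\|_X\ls\|\{\Lambda_j\}_j\|_Y$ for all finitely supported $\lambda$.
\end{definition}

The reverse inequality always holds. If the maximal function is removable,
then, by the Fatou property and \eqref{mu}, neither $X$ nor $A$ changes when
$a$ is increased. Thus it is not removable as soon as
$A^{w,\tau}_{\cl,q,a}(\rn)\ne A^{w,\tau}_{\cl,q,b}(\rn)$ for some $b>a$.

\begin{theorem}\label{rigid}
Suppose that the Peetre maximal function is not removable from $X$. Then
\begin{equation}\label{two}
n+a-\alpha_2-n\tau_A\le\sigma\le n+a+\alpha_1-\beta.
\end{equation}
If, moreover, $w_j\equiv2^{js}$ and $\tau_A=0$, then $\kappa=s$ and
$\sigma=n+a-s$. In this case, $(A,X)$ admits the $(K,L)$-atomic decomposition
if and only if
\begin{equation}\label{exact}
K>s\quad\text{and}\quad L+1>a-s.
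\end{equation}
If also $s\le0$, then it admits the $(K,L,N)$-molecular decomposition if and
only if \eqref{exact} holds and $N>n+a-s$.
\end{theorem}

\begin{proof}
The upper bound in \eqref{two} is contained in Lemma \ref{upper}. Let $i\ge2$,
and let $\lambda\ge0$ be finitely supported. Define $\nu_R:=\lambda_Q$ if
$j_R=j_Q+i$ and $R\subset\frac12Q$, and let $\nu$ vanish elsewhere. Then
$D^i\nu=2^{(i-1)n}\lambda$.

Let $j_Q=j$ and $y\in\frac12Q$. If $x\in Q$, then $\lambda_Q=\Lambda_j(x)$. If
$x\notin Q$, then $2^j|x-y|\ge1/4$, and hence
$$1+2^{j+i}|x-y|\ge\tfrac15\,2^i(1+2^j|x-y|).$$
Therefore the Peetre maximal function of $\nu$ at level $j+i$ is at most
$\Lambda_j+5^a2^{-ia}\cp_j\Lambda_j$. By Lemma \ref{shift},
$$2^{in}\|\lambda\|_X\ls\|D^i\|\,\|\nu\|_X
\ls\|D^i\|\,2^{i(\alpha_2+n\tau_A)}
\big[\|\{\Lambda_j\}_j\|_Y+2^{-ia}\|\lambda\|_X\big].$$
By hypothesis, the ratio $\|\{\Lambda_j\}_j\|_Y/\|\lambda\|_X$ can be made
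arbitrarily small. Thus $\|D^i\|\gs2^{i(n+a-\alpha_2-n\tau_A)}$, which proves
\eqref{two}.

Now let $w_j\equiv2^{js}$ and $\tau_A=0$. We may take $\alpha_2=-\alpha_1=s$,
and $\beta=0$. Then \eqref{two} gives $\sigma=n+a-s$, and Lemma \ref{upper}
gives $\kappa\le s$. Since
$\|U^ie_{Q_{00}}\|_X\ge2^{is}\|\chi_{Q_{00}}\|_\cl$, we have $\kappa=s$. The
remaining assertions follow from Theorem \ref{main}, because for $s\le0$ the
condition $N>n+a-s$ implies that $T_N$ is bounded.
\end{proof}

For general weights, or for $\tau_A>0$, we claim only the bounds \eqref{two},
and not a closed formula for $\sigma$.

\begin{corollary}\label{nond}
Let $w_j\equiv2^{js}$ and $\tau=0$. Suppose that
$$\|(1+|\cdot|)^{-a}\|_\cl<\infty\quad\text{and}\quad
\sup_{Q\in\cd}\frac{\|\chi_{3Q}\|_\cl}{\|\chi_Q\|_\cl}=\infty.$$
Then, for all four types and all $q$, the $(K,L)$-atomic decomposition holds if
and only if \eqref{exact} holds.
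\end{corollary}

\begin{proof}
The first condition gives $e_{Q_{00}}\in X$. For $\lambda=e_Q$, we have
$\|\lambda\|_X\gs2^{j_Qs}\|\chi_{3Q}\|_\cl$, whereas
$\|\{\Lambda_j\}_j\|_Y\le2^{j_Qs}\|\chi_Q\|_\cl$. Hence the maximal function is
not removable, and Theorem \ref{rigid} applies.
\end{proof}

\section{Examples}\label{s6}

In this section, $w_j\equiv2^{js}$ and $\tau=0$.

\subsection{Variable Lebesgue spaces and non-doubling weights}\label{s6.1}

Let $\cl$ be the variable Lebesgue space with exponent $2$ on $\{x_n>0\}$ and
exponent $1$ elsewhere, and let $a>n$. This lattice is used in
\cite[Example 1.2]{lsuyy} to motivate the framework. If $Q\in\cd$ touches the
hyperplane $\{x_n=0\}$ from below, then $\|\chi_Q\|_\cl=|Q|$ and
$\|\chi_{3Q}\|_\cl\ge|Q|^{1/2}$. By Corollary \ref{nond}, the exact range for
atoms is \eqref{exact}.

Take $s=0$. The hypotheses of \cite{lsuyy} hold with $\theta=1$, $N_0=n+1$,
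$\gamma=n$ and $\delta=\alpha_1=\alpha_2=\alpha_3=0$. Then \eqref{old} allows
$L=2n$ for every $a>n+1$. However, this choice fails for every $K$ once
$a\ge2n+1$. Also, \eqref{old} allows $K=0$, which fails for every $L$. The
proof in \cite{lsuyy} omits the factor $2^{ia}$ which appears when Peetre
maximal functions $i$ levels apart are compared, as in Lemma \ref{upper}.

Corollary \ref{nond} also applies to $\cl=L^p(u\,dx)$, $p\in(0,\infty)$, for
any positive density $u$ which is not doubling on the cubes of $\cd$ and
satisfies $\int(1+|x|)^{-ap}u(x)\,dx<\infty$. One example is
$u(x)=e^{-1/|x|}$ with $a>n/p$. For all these spaces, the exact range is again
\eqref{exact}.

\subsection{Classical Besov spaces}\label{s6.2}

Let $\cl=L^p(\rn)$ and $a>n/p$, and let $A$ be of type $B$. Then $\|\lambda\|_X$
is equivalent to the $\ell^q$-norm in $j$ of
$2^{j(s-n/p)}\|\{\lambda_{Q_{jk}}\}_k\|_{\ell^p}$, and the maximal function is
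removable. Let $J:=n/\min\{1,p\}$. Summation over blocks of $2^{in}$ entries
has norm $2^{in(1-1/p)_+}$ on $\ell^p$. Hence $\kappa=s$ and $\sigma=J-s$.
Moreover, $T_N$ is bounded if and only if $N>J$. Theorem \ref{main} thus gives
$$K>s,\qquad L+1>J-n-s,\qquad N>\max\{J,J-s\}.$$
These are the familiar Frazier-Jawerth conditions, in agreement with the
sharpness results of \cite{bhyy} for matrices.

\subsection{A closed range of decay rates}\label{s6.3}

Let $n<b\le a$ and $\|f\|_\cl:=\|(1+|\cdot|)^bf\|_{L^\infty}$. Let $s=0$, and
let $A$ be of type $B$. Then $\|\lambda\|_X$ is equivalent to the $\ell^q$-norm
in $j$ of $\sup_k(1+2^{-j}|k|)^b|\lambda_{Q_{jk}}|$. Hence $\kappa=0$ and
$\sigma=n$.

Testing on $e_{Q_{00}}$ shows that $T_N$ is unbounded for $N<b$. For $N\ge b$,
it is bounded, because
$$\sum_{l\in\zz^n}(1+|k-l|)^{-N}(1+2^{-j}|l|)^{-b}\ls(1+2^{-j}|k|)^{-b}.$$
Indeed, the terms with $|l|\ge|k|/2$ are controlled since $N>n$, and the
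remaining ones add up to
$\ls(1+|k|)^{-N}\min\{1+|k|,2^j\}^n\ls(1+2^{-j}|k|)^{-b}$. So the
$(1,0,N)$-molecular decomposition holds exactly when $N\ge b$. The threshold
for $N$ can therefore be attained, whereas those for $K$ and $L$ never are.

\end{document}
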